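\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bse}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\go}{\mathcal{G}_1}
\newcommand{\gt}{\mathcal{G}_2}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

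\title{A short proof of the ferromagnetic to paramagnetic transition\\ in spherical spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $2$-spin spherical Sherrington--Kirkpatrick model with a Curie--Weiss interaction. Baik, Lee and Wu determined the fluctuations of its free energy in the critical window between the ferromagnetic and paramagnetic regimes. We give a short, self-contained proof of their two main theorems, for the same disorder and with the same error term. The partition function is evaluated by a local limit theorem for a sum of independent variables. The required facts on eigenvalues come from one exact expansion of a determinant and its cofactors. No result from random matrix theory is assumed.
\end{abstract}

\section{Introduction}

We consider a spin glass on a high-dimensional sphere whose random couplings have a small positive mean. The model has two parameters, the inverse temperature $\beta$ and the ferromagnetic coupling $J$. Its limiting free energy, computed by Kosterlitz, Thouless and Jones \cite{KTJ}, has three phases. The system is a spin glass, a paramagnet or a ferromagnet according to whether $1$, $\frac1{2\beta}$ or $J$ is the largest of these three numbers.

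Baik, Lee and Wu \cite{BLW} found the law of the free energy near the line $2\beta J=1$, $J>1$, which separates the last two phases. The purpose of this paper is to prove their theorems in a simpler way.

\subsection{Model}

\begin{definition}[Disorder]\label{def:A}
Let $A$ be a real symmetric $N\times N$ matrix whose entries $A_{ij}$, $i\le j$, are independent and centered, with
\[
\E A_{ii}^2=w_2,\qquad \E A_{ij}^2=1,\quad \E A_{ij}^3=W_3,\quad \E A_{ij}^4=W_4\quad (i<j).
\]
For every $p$, the moments $\E|A_{ij}|^p$ are bounded uniformly in $i,j,N$.
\end{definition}

These are the assumptions of \cite{BLW}, where the uniformity of the moment bounds is implicit. The entries need not be identically distributed or symmetric. Set
\[
H=\frac{A}{\sqrt N},\qquad M=H+J\bse\bse^T,\qquad \bse=\frac1{\sqrt N}(1,\dots,1)^T,
\]
and let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$. With $\omega_N$ the uniform probability measure on $\{\sigma\in\R^N:|\sigma|^2=N\}$, the partition function and the free energy are
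\[
Z_N=\int e^{\beta\sigma^TM\sigma}\,\dd\omega_N(\sigma),\qquad F_N=\frac1N\log Z_N .
\]

\begin{definition}[High probability]
A sequence of events holds with high probability if the probability of failure is $O(N^{-D})$ for every $D>0$.
\end{definition}

\subsection{Previous results}

The fluctuations inside the three phases were obtained by Baik and Lee \cite{BL16,BL17}. They are Tracy--Widom of order $N^{-2/3}$ in the spin glass phase, Gaussian of order $N^{-1}$ in the paramagnetic phase, and Gaussian of order $N^{-1/2}$ in the ferromagnetic phase. The spin glass to paramagnetic transition and the triple point are treated in \cite{JKOP}, and \cite{CL} surveys the subject. Dey and Kang \cite{DK} recently proved an analogue of Theorem~\ref{thm:limit} below for Ising spins and symmetric disorder.

For the spherical model, the only proof of the ferromagnetic to paramagnetic transition that we know is the original one \cite{BLW}. It evaluates a contour integral by steepest descent through a random critical point, and then finds the joint law of $\lambda_1$ and a linear statistic of the other eigenvalues. This law is computed first for Gaussian disorder, and then carried to general disorder by interpolation and a cumulant expansion. The argument takes as input eigenvalue rigidity, the entrywise and isotropic local laws, the central limit theorem of \cite{BL17} for linear statistics, and a central limit theorem for quadratic forms.

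\subsection{Results}

Fix $J>1$ and $B\in\R$. Throughout the paper,
\begin{equation}\label{eq:scaling}
2\beta=\frac1J+\frac B{\sqrt N},\qquad \hJ=J+\frac1J,\qquad \kappa=J^2-1,\qquad \chi_N=\sqrt N(\lambda_1-\hJ).
\end{equation}
Define
\begin{gather}
s(x)=\frac{x-B\kappa+\sqrt{(x+B\kappa)^2+4\kappa}}2,\qquad
\bI(\alpha)=\int_\R\frac{e^{-\alpha t^2/4+\ii t/2}}{\sqrt{1+\ii t}}\,\dd t,\label{eq:sI}\\
Q(x)=\frac{s(x)}{2(s(x)-x)}-\frac{s(x)^2}{4\kappa}+\frac12\log(s(x)-x)+\log\bI\Big(\frac{(s(x)-x)^2}{\kappa}\Big),\label{eq:Q}
\end{gather}
with the principal square root. We have $s(x)>x$, and \eqref{eq:Iprob} below shows that $\bI(\alpha)>0$ for $\alpha>0$. Hence $Q$ is a continuous real function. The following are Theorems 1.4 and 1.5 of \cite{BLW}.\footnote{The statement of Theorem 1.4 in the arXiv version has a sign misprint in $\chi_N$. The definition in \eqref{eq:scaling} is the one used in its proof.}

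\begin{theorem}\label{thm:expansion}
For every $0<\epsilon<\frac18$, with high probability,
\[
F_N=\tilde F_N-\frac1{2N}\sum_{i=2}^N\log(\hJ-\lambda_i)+\frac1NQ(\chi_N)+O(N^{-3/2+4\epsilon}),
\]
where
\[
\tilde F_N=\beta\hJ-\frac12-\frac12\log(2\beta)+\frac1N\Big(\frac14\log N+\log\frac\beta{\sqrt\pi}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:limit}
As $N\to\infty$,
\[
N\Big(F_N-\frac1{4J^2}-\frac B{2J\sqrt N}-\frac{\log N}{4N}-\frac{B^2J^2}{4N}\Big)\Rightarrow\go+Q(\gt),
\]
where $(\go,\gt)$ is a Gaussian vector with
\begin{gather*}
\E\go=\frac14\log(J^2-1)+\frac{w_2-2}{4J^2}+\frac{W_4-3}{8J^4}+\log\frac1{2\sqrt\pi J},\\
\Var\go=-\frac12\log(1-J^{-2})+\frac{w_2-2}{4J^2}+\frac{W_4-3}{8J^4},\\
\E\gt=W_3(J^{-2}-J^{-4}),\qquad \Var\gt=2(1-J^{-2}),\qquad \Cov(\go,\gt)=\frac{W_3}2(J^{-2}-J^{-4}).
\end{gather*}
\end{theorem}

Our proof has three parts. First, $Z_N$ is an explicit multiple of the density of a weighted sum of squared Gaussians. We keep the summand belonging to $\lambda_1$ and replace the rest by a normal variable. Second, $\det(z-H)$ and its cofactors expand exactly in disjoint cycles and paths. One moment computation then gives their joint limit, directly for general disorder. Third, the same expansion and Talagrand's concentration inequality give the few high probability bounds that are needed. Apart from that inequality, we use only textbook facts, such as eigenvalue interlacing, Wick's formula and the Borel--Carath\'eodory inequality.

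Several ideas are borrowed. The density formula is a real form of the integral representation in \cite{KTJ}. It appears in \cite{KW}, and a related Gaussian change of measure is used in \cite{GM}. The point at which we apply it is the approximate critical point found in \cite{BLW}. Locating the spectrum through a zero-free limit of the characteristic polynomial is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, and our normalization is that of Fran\c{c}ois and Garc\'ia-Zelada \cite{FG}. The closest work is by Koehler and Leung \cite{KL}. For identically distributed entries, their functional limit theorem contains the convergence of the determinant in Theorem~\ref{thm:det}, and it also rests on a resummation over matchings. We need the determinant jointly with its cofactors, and we prove both at once. Wick products as limits of sums over disjoint subgraphs are due to Janson \cite{J94}. Expansions in cycles and paths for Ising spins appear in \cite{ALR,DW}, and Talagrand's inequality was applied to eigenvalues in \cite{AKV}.

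\subsection{Organization}

Section~\ref{sec:rmt} states three results on random matrices and deduces Theorem~\ref{thm:limit} from them and Theorem~\ref{thm:expansion}. Section~\ref{sec:free} proves Theorem~\ref{thm:expansion}. The random matrix results are proved in Sections~\ref{sec:det} and~\ref{sec:joint}. Section~\ref{sec:matching}, which the proofs do not use, gives a simpler formula for $Q$ and its limits as $B\to\pm\infty$. The constants $c,C>0$ do not depend on $N$ and may change from line to line.

\section{Results on Wigner matrices}\label{sec:rmt}

We write the spectral parameter as
\[
z=q+q^{-1},\qquad |q|<1,
\]
so that $z=\hJ$ corresponds to $q=1/J$. Let $\D_r=\{q:|q|\le r\}$, and give $C(\D_r)$ the supremum norm.

\subsection{The characteristic polynomial and its cofactors}

Let $\adj$ denote the adjugate matrix, and define
\begin{equation}\label{eq:f}
f_N(q)=q^Ne^{-Nq^2/2}\det(z-H),\qquad
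\tilde f_N(q)=q^Ne^{-Nq^2/2}\frac1{\sqrt N}\sum_{i\ne j}\adj(z-H)_{ij}.
\end{equation}
Both are entire functions of $q$, and $f_N(0)=1$.

Let $X_\ell$ ($\ell\ge1$) and $Y_\ell$ ($\ell\ge2$) be centered jointly Gaussian variables with
\begin{equation}\label{eq:cov}
\E X_1^2=w_2,\quad \E X_2^2=\frac{W_4-1}2,\quad \E X_\ell^2=\frac2\ell\ \ (\ell\ge3),\quad \E Y_\ell^2=2,\quad \E X_2Y_2=W_3,
\end{equation}
and all other covariances zero. Such a family exists because $W_3^2\le W_4-1$ by the Cauchy--Schwarz inequality. The series $X(q)=\sum_\ell X_\ell q^\ell$ and $Y(q)=\sum_\ell Y_\ell q^\ell$ are almost surely analytic in $|q|<1$, and
\begin{equation}\label{eq:v}
\begin{gathered}
v(q):=\E X(q)^2=-2\log(1-q^2)+(w_2-2)q^2+\frac{W_4-3}2q^4,\\
\E Y(q)^2=\frac{2q^4}{1-q^2},\qquad \E X(q)Y(q)=W_3q^4.
\end{gathered}
\end{equation}
Set $L(q)=-X(q)-\frac12v(q)-\frac12\log(1-q^2)$.

\begin{theorem}\label{thm:det}
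For every $0<r<1$, we have $\sup_N\E\max_{\D_r}|f_N|<\infty$ and
\[
(f_N,\tilde f_N)\Rightarrow\big(e^{L(q)},\ (Y(q)+W_3q^4)e^{L(q)}\big)\qquad\text{in }C(\D_r)^2.
\]
\end{theorem}

\subsection{The largest eigenvalue and the other eigenvalues}

Theorem~\ref{thm:det} has two consequences for $M$. Let
\[
f_N^{(2)}(q)=e^{-Nq^2/2}\prod_{i=2}^N(1+q^2-q\lambda_i).
\]

\begin{theorem}\label{thm:joint}
For every $0<r<1$,
\[
(f_N^{(2)},\chi_N)\Rightarrow\Big(\frac{e^{L(q)}}{1-q/J},\ \kappa\big(Y(1/J)+W_3J^{-4}\big)\Big)\qquad\text{in }C(\D_r)\times\R.
\]
\end{theorem}

\begin{proposition}\label{prop:bounds}
For every $\epsilon>0$, with high probability, $\max_{i\ge2}|\lambda_i|\le(2+\hJ)/2$ and
\[
|\chi_N|\le N^\epsilon,\qquad
\Big|\sum_{i=2}^N\frac1{\hJ-\lambda_i}-\frac NJ\Big|\le N^\epsilon,\qquad
\Big|\sum_{i=2}^N\frac1{(\hJ-\lambda_i)^2}-\frac N\kappa\Big|\le N^\epsilon.
\]
\end{proposition}

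\begin{remark}
Theorem~\ref{thm:joint} also gives the joint Gaussian limit for general test functions studied in \cite[Section 2]{BLW}. Let $\varphi$ be analytic near $[-2,2]$, and write $\varphi(x)=\tau_0+2\sum_{k\ge1}\tau_kT_k(x/2)$ in Chebyshev polynomials. The integral of $\varphi$ against the semicircle law is $\tau_0-\tau_2$. Since $\log(1+q^2-qx)=-2\sum_{k\ge1}T_k(x/2)q^k/k$, with probability tending to one,
\[
\sum_{i=2}^N\varphi(\lambda_i)-N(\tau_0-\tau_2)=-\tau_0-\sum_{k\ge1}k\tau_k\,[q^k]\log f_N^{(2)}(q),
\]
where $[q^k]$ denotes the Taylor coefficient. The $\tau_k$ decay geometrically, so for $r$ close to $1$ the right side is a continuous functional of a zero-free $f_N^{(2)}$ on $\D_r$. Jointly with $\chi_N$, it therefore converges to
\[
\sum_{k\ge1}k\tau_kX_k-\tau_0+\sum_{k\ge1}(\tau_{2k}-J^{-k}\tau_k)+(w_2-2)\tau_2+(W_4-3)\tau_4.
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm:limit}}

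By Theorem~\ref{thm:joint} at $q=1/J$,
\[
\sum_{i=2}^N\log(\hJ-\lambda_i)-N\Big(\log J+\frac1{2J^2}\Big)=\log f_N^{(2)}(1/J)-\log J\ \Rightarrow\ L(1/J)+\log\frac J\kappa,
\]
jointly with $\chi_N\Rightarrow\gt:=\kappa(Y(1/J)+W_3J^{-4})$. Expanding $\log(2\beta J)=\log(1+BJ/\sqrt N)$ gives
\[
N\tilde F_N-\frac N2\Big(\log J+\frac1{2J^2}\Big)=\frac N{4J^2}+\frac{B\sqrt N}{2J}+\frac{\log N}4+\frac{B^2J^2}4+\log\frac1{2\sqrt\pi J}+o(1).
\]
As $Q$ is continuous, Theorem~\ref{thm:expansion} yields the limit $\go+Q(\gt)$ with
\[
\go=\frac12X(1/J)+\frac14v(1/J)+\frac14\log(1-J^{-2})+\frac12\log\frac\kappa J+\log\frac1{2\sqrt\pi J}.
\]
The stated means, variances and covariance follow from \eqref{eq:v} at $q=1/J$. \qed

\section{Proof of Theorem \ref{thm:expansion}}\label{sec:free}

Put $K=N^\epsilon$, take $N$ large, and fix a matrix $M$ satisfying the bounds of Proposition~\ref{prop:bounds}. In this section, $\E$ and $\Prob$ refer only to auxiliary independent standard Gaussians $\xi_1,\dots,\xi_N$.

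\subsection{Preliminaries}

Set
\[
s=s(\chi_N),\qquad \Delta=s-\chi_N,\qquad \gamma=\hJ+\frac s{\sqrt N},\qquad d_i=\gamma-\lambda_i .
\]
By \eqref{eq:sI}, $\Delta$ is the positive root of $\Delta^2+(\chi_N+B\kappa)\Delta=\kappa$. Hence
\begin{equation}\label{eq:Delta}
\frac1\Delta=B+\frac s\kappa,\qquad |s|\le CK,\qquad \frac1\Delta\le CK.
\end{equation}
We have $d_1=\Delta/\sqrt N>0$, and $c\le d_i\le C$ for $i\ge2$. Taylor expansion around $\hJ$ and Proposition~\ref{prop:bounds} give
\begin{gather}
\sum_{i\ge2}\log d_i=\sum_{i\ge2}\log(\hJ-\lambda_i)+\frac{s\sqrt N}J-\frac{s^2}{2\kappa}+O\Big(\frac{K^3}{\sqrt N}\Big),\label{eq:T0}\\
\sum_{i\ge2}\frac1{d_i}=\frac NJ-\frac{s\sqrt N}\kappa+O(K^2),\qquad
\sum_{i\ge2}\frac1{d_i^2}=\frac N\kappa+O(K\sqrt N).\label{eq:T1}
\end{gather}

\begin{lemma}\label{lem:density}
The variable $V=\sum_{i=1}^N\xi_i^2/d_i$ has a continuous density $p_V$ on $(0,\infty)$, and
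\[
Z_N=\frac{2\Gamma(N/2)}{(\beta N)^{N/2-1}}\,e^{\beta N\gamma}\,p_V(2\beta N)\prod_{i=1}^Nd_i^{-1/2}.
\]
\end{lemma}

\begin{proof}
The vector $(\xi_i/\sqrt{d_i})_i$ has density $(2\pi)^{-N/2}e^{-\sum_i d_ix_i^2/2}\prod_i d_i^{1/2}$. In the polar coordinates $x=\sqrt{t/N}\,\sigma$ we have $\dd x=\pi^{N/2}\Gamma(N/2)^{-1}t^{N/2-1}\,\dd t\,\dd\omega_N(\sigma)$. Therefore
\[
p_V(t)=\frac{(t/2)^{N/2-1}}{2\Gamma(N/2)}\prod_id_i^{1/2}\int e^{-\frac t{2N}\sum_id_i\sigma_i^2}\,\dd\omega_N(\sigma).
\]
At $t=2\beta N$ the integral equals $e^{-\beta N\gamma}Z_N$, since $\omega_N$ is rotation invariant.
\end{proof}

\subsection{A local limit theorem}

Let $\phi(x)=\frac1{2\pi}\int_\R e^{-t^2/\kappa+\ii tx}\,\dd t=\sqrt{\kappa/4\pi}\,e^{-\kappa x^2/4}$. For any $\Delta>0$, the formula $\E e^{-\ii u\xi_1^2}=(1+2\ii u)^{-1/2}$ and the rescaling $t\mapsto\Delta t/2$ give
\begin{equation}\label{eq:Iprob}
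\E\,\phi\Big(\frac{1-\xi_1^2}\Delta\Big)=\frac1{2\pi}\int_\R\frac{e^{-t^2/\kappa+\ii t/\Delta}}{\sqrt{1+2\ii t/\Delta}}\,\dd t=\frac\Delta{4\pi}\,\bI\Big(\frac{\Delta^2}\kappa\Big).
\end{equation}

\begin{lemma}\label{lem:llt}
We have $\displaystyle\sqrt N\,p_V(2\beta N)=\frac\Delta{4\pi}\,\bI\Big(\frac{\Delta^2}\kappa\Big)\big(1+O(K^3/\sqrt N)\big)$.
\end{lemma}

\begin{proof}
With $b_i=1/(\sqrt Nd_i)$, write
\[
\frac{V-2\beta N}{\sqrt N}=\frac{\xi_1^2-1}\Delta+U,\qquad U=\sum_{i\ge2}b_i\xi_i^2-2\beta\sqrt N+\frac1\Delta.
\]
By \eqref{eq:Delta} and \eqref{eq:T1}, $\E U=O(K^2/\sqrt N)$ and $\sum_{i\ge2}b_i^2=1/\kappa+O(K/\sqrt N)$. For real $y$, $|\log(1-\ii y)+\ii y-y^2/2|\le|y|^3/3$. Hence, uniformly in $t\in\R$, the characteristic function of $U$ satisfies
\[
\psi(t)=\exp\Big(\ii t\,\E U-\sum_{i\ge2}\big(\ii tb_i+\tfrac12\log(1-2\ii tb_i)\big)\Big)
=\exp\Big(-\frac{t^2}\kappa+O\Big(\frac{K^2(|t|+|t|^3)}{\sqrt N}\Big)\Big).
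\]
Also, by Bernoulli's inequality, $|\psi(t)|\le(1+ct^2/N)^{-(N-1)/4}\le C(1+t^2)^{-3}$ for $N\ge13$. Since $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ for complex $x,y$, we obtain
\[
\int_\R|\psi(t)-e^{-t^2/\kappa}|\,\dd t\le CK^2/\sqrt N.
\]
By Fourier inversion, $U$ has a continuous density $p_U$ with $\sup|p_U-\phi|\le CK^2/\sqrt N$. As $U$ is independent of $\xi_1$,
\[
\sqrt N\,p_V(2\beta N)=\E\,p_U\Big(\frac{1-\xi_1^2}\Delta\Big)=\E\,\phi\Big(\frac{1-\xi_1^2}\Delta\Big)+O\Big(\frac{K^2}{\sqrt N}\Big).
\]
The last expectation is at least $\phi(1)\,\Prob(|\xi_1^2-1|\le\Delta)\ge c\min(\Delta,1)\ge c/K$. Now apply \eqref{eq:Iprob}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expansion}}

By Stirling's formula, $2\Gamma(N/2)(\beta N)^{1-N/2}=4\beta\sqrt{\pi N}\,(2\beta e)^{-N/2}(1+O(1/N))$. Moreover,
\[
\beta N\gamma=\beta N\hJ+\frac{s\sqrt N}{2J}+\frac{Bs}2,\qquad d_1^{-1/2}=N^{1/4}\Delta^{-1/2}.
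\]
Insert these, Lemma~\ref{lem:llt} and \eqref{eq:T0} into Lemma~\ref{lem:density}. The terms $s\sqrt N/(2J)$ cancel, and
\[
\log Z_N=N\tilde F_N-\frac12\sum_{i\ge2}\log(\hJ-\lambda_i)+\frac{Bs}2+\frac{s^2}{4\kappa}+\frac12\log\Delta+\log\bI\Big(\frac{\Delta^2}\kappa\Big)+O\Big(\frac{K^3}{\sqrt N}\Big).
\]
By \eqref{eq:Delta}, $\frac{Bs}2+\frac{s^2}{4\kappa}=\frac s{2\Delta}-\frac{s^2}{4\kappa}$, so the four terms before the error add up to $Q(\chi_N)$. Dividing by $N$ proves the theorem, with error $O(N^{-3/2+3\epsilon})$. \qed

\section{Expansion in cycles and paths}\label{sec:det}

This section proves Theorem~\ref{thm:det}. Fix $0<r<1$, and write $(N)_k=N!/(N-k)!$.

\subsection{The expansion}

Let $i_1,\dots,i_\ell\in\{1,\dots,N\}$ be distinct. A \emph{cycle} of size $\ell\ge1$ is a cyclic permutation $(i_1\cdots i_\ell)$. A \emph{path} of size $\ell\ge2$ is a sequence $[i_1,\dots,i_\ell]$. We call both \emph{pieces}, and give them the weights
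\begin{gather*}
\wt(i)=N^{-1/2}A_{ii},\qquad \wt(i\,j)=N^{-1}(A_{ij}^2-1),\\
\wt(i_1\cdots i_\ell)=N^{-\ell/2}A_{i_1i_2}\cdots A_{i_\ell i_1}\ \ (\ell\ge3),\qquad
\wt[i_1,\dots,i_\ell]=N^{-\ell/2}A_{i_1i_2}\cdots A_{i_{\ell-1}i_\ell}.
\end{gather*}
The \emph{graph} of a piece consists of the undirected edges $\{i,j\}$, loops included, for which $A_{ij}$ occurs in its weight. This graph is connected. The weight is $N^{-\ell/2}$ times a product of independent centered factors, one for each edge. Pieces are \emph{disjoint} if they have no common vertex. Define
\[
P_k=\sum(-1)^m\wt(c_1)\cdots\wt(c_m),\qquad R_k=\sum(-1)^m\wt(p)\wt(c_1)\cdots\wt(c_m).
\]
The first sum is over all sets of disjoint cycles $c_1,\dots,c_m$ of total size $k$, with $P_0=1$. The second is over all sets of disjoint pieces of total size $k$ that contain exactly one path $p$.

Let $h_n(z)$ be the sum of $(-1/N)^jz^{n-2j}$ over all matchings of $n$ points, where $j$ is the number of pairs. This is a rescaled Hermite polynomial. There are $n!/(2^jj!(n-2j)!)$ matchings with $j$ pairs, so
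\begin{equation}\label{eq:gen}
\sum_{n\ge0}h_n(z)\frac{(Nt)^n}{n!}=e^{N(zt-t^2/2)}.
\end{equation}
Set $a_n(q)=q^ne^{-Nq^2/2}h_n(q+q^{-1})$.

\begin{lemma}\label{lem:exp}
We have $\displaystyle f_N(q)=\sum_{k=0}^Nq^ka_{N-k}(q)P_k$ and $\displaystyle \tilde f_N(q)=\sum_{k=0}^Nq^ka_{N-k}(q)R_k$.
\end{lemma}

\begin{proof}
Expand $\det(z-H)$ over permutations and factor each term over its cycles. A fixed point contributes $z-\wt(i)$, a transposition contributes $-1/N-\wt(i\,j)$, and a longer cycle $c$ contributes $-\wt(c)$. Multiply out, and collect terms according to the set of cycles whose weights were chosen. If these cover $k$ vertices, the factors $z$ and $-1/N$ on the other vertices add up to $h_{N-k}(z)$. Thus $\det(z-H)=\sum_kh_{N-k}(z)P_k$, and the same computation applies to every principal minor.

For $i\ne j$, the cofactor $\adj(z-H)_{ij}$ collects the permutations that send $j$ to $i$. Separating the cycle through $i$ and $j$ gives
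\[
N^{-1/2}\adj(z-H)_{ij}=\sum_{p=[i,\dots,j]}\wt(p)\det(z-H^{(p)}),
\]
where $H^{(p)}$ is $H$ with the rows and columns of $p$ removed. Indeed, for a cycle of size $\ell$, its sign $(-1)^{\ell-1}$ cancels the signs of the $\ell-1$ entries of $-H$. Expand each minor as before and sum over $i\ne j$.
\end{proof}

\subsection{Estimates for the coefficients}

\begin{lemma}\label{lem:hermite}
For $q\in\D_r$ and $0\le k\le N$, we have $|a_{N-k}(q)|^2\le CN^k/(N)_k$. For fixed $k$, $a_{N-k}(q)\to(1-q^2)^{-1/2}$ uniformly on $\D_r$.
\end{lemma}

\begin{proof}
Let $n=N-k$. Taking $t=qw$ in \eqref{eq:gen} and using Cauchy's formula, we get for any $\rho>0$
\begin{equation}\label{eq:cauchy}
a_n(q)=\frac{n!}{(N\rho)^n}\int_{-\pi}^\pi e^{N(w-q^2(w-1)^2/2)}e^{-\ii n\theta}\,\frac{\dd\theta}{2\pi},\qquad w=\rho e^{\ii\theta}.
\end{equation}
Since $2\Re w=1+\rho^2-|w-1|^2$ and $|w-1|^2\ge4\rho\theta^2/\pi^2$,
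\begin{equation}\label{eq:dom}
\Re\Big(w-\frac{q^2(w-1)^2}2\Big)\le\frac{1+\rho^2}2-\frac{1-r^2}2|w-1|^2\le\frac{1+\rho^2}2-c\rho\theta^2.
\end{equation}
For $n\ge1$, choose $\rho=\sqrt{n/N}$. Then, by Stirling's formula,
\[
|a_n(q)|^2\le C\,\frac{(n!)^2e^{N+n}}{(Nn)^{n+1/2}}\le C\,\frac{n!\,N^{N-n}}{N!}=C\frac{N^k}{(N)_k}.
\]
For $n=0$ we have $|a_0(q)|^2\le e^{Nr^2}\le CN^N/N!$.

For the limit, choose $\rho=1$ and put $\theta=u/\sqrt N$. The prefactor satisfies $n!\,e^N/N^n\sim\sqrt{2\pi N}$. The integrand in \eqref{eq:cauchy}, divided by $e^N$, tends to $e^{-(1-q^2)u^2/2}$ uniformly in $q$, and is bounded by $e^{-cu^2}$ because of \eqref{eq:dom}. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\nu\ge2\max(1,w_2,W_4)$ be an integer. Then $\E P_k^2$ and $\E R_k^2$ are at most $(k+1)^{\nu+1}(N)_k/N^k$.
\end{lemma}

\begin{proof}
Two terms of $P_k$, or two terms of $R_k$, are orthogonal unless they have the same graph. A term with $m$ cycles has second moment at most $N^{-k}(\nu/2)^m$. In $P_k$, at most $2^m$ terms have its graph, since only the orientations can differ. Using $2|xy|\le x^2+y^2$, and writing $\cyc(\pi)$ for the number of cycles of $\pi$, we get
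\[
\E P_k^2\le\frac1{N^k}\binom Nk\sum_{\pi\in S_k}\nu^{\cyc(\pi)}=\frac{(N)_k}{N^k}\,\frac{\nu(\nu+1)\cdots(\nu+k-1)}{k!}\le\frac{(N)_k}{N^k}(k+1)^{\nu-1}.
\]
In $R_k$, at most $k2^m$ terms have a given graph, since a term is determined by its graph, the first vertex of its path and the orientations of its cycles. Closing the path into a cycle maps the terms of $R_k$ injectively to permutations of $k$ vertices with one vertex marked. So the same bound holds with an extra factor $k^2$.
\end{proof}

\subsection{Convergence to Wick products}

For centered jointly Gaussian $\zeta_1,\dots,\zeta_m$, the Wick product $\wick{\zeta_1\cdots\zeta_m}$ is the coefficient of $u_1\cdots u_m$ in $e^{\zeta-\E\zeta^2/2}$, where $\zeta=\sum_j u_j\zeta_j$. It is a polynomial in $\zeta_1,\dots,\zeta_m$. Wick's formula \cite[Theorem 3.12]{J97} states that the expectation of a product of Wick products is a sum over those pairings of all the variables in which no pair lies inside one Wick product. Each such pairing contributes the product of the covariances of its pairs.

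The \emph{type} $t$ of a piece records its size $\ell$ and whether it is a cycle or a path. We put $\zeta_t=X_\ell$ for cycles and $\zeta_t=Y_\ell$ for paths. Define
\[
S_N(t_1,\dots,t_m)=\sum\wt(\eta_1)\cdots\wt(\eta_m),
\]
where the sum is over all ordered tuples of disjoint pieces $\eta_j$ of type $t_j$.

\begin{lemma}\label{lem:wick}
Any finite collection of the variables $S_N(t_1,\dots,t_m)$ converges jointly in distribution to the corresponding Wick products $\wick{\zeta_{t_1}\cdots\zeta_{t_m}}$.
\end{lemma}

\begin{proof}
Two pieces are correlated only if they have the same graph. This happens for equal pieces, for a piece and its reversal, and for a cycle and a path of size $2$ on the same edge. There are $(N)_\ell/\ell$ cycles and $(N)_\ell$ paths of size $\ell$, and a piece differs from its reversal unless it is a cycle of size at most $2$. Comparing with \eqref{eq:cov}, we find that $\E S_N(t)S_N(t')\to\E\zeta_t\zeta_{t'}$.

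Now expand the expectation of a product of finitely many variables $S_N(\cdots)$ as a sum over tuples of pieces. Let $n$ be the total size of the pieces in a tuple, counted with multiplicity. Each term is $O(N^{-n/2})$. It vanishes unless every edge that occurs lies in at least two pieces, and then so does every vertex. There are $O(N^{(n-1)/2})$ tuples with fewer than $n/2$ distinct vertices. Up to an error $o(1)$, we may therefore assume that every vertex that occurs lies in exactly two pieces.

Suppose that $\eta$ and $\eta'$ share a vertex. Each edge of $\eta$ at that vertex lies in a second piece, which can only be $\eta'$, and conversely. By connectedness, $\eta$ and $\eta'$ have the same graph. So the pieces form pairs, different pairs are disjoint, and partners come from different factors $S_N(\cdots)$. The expectation factorizes over the pairs. After this factorization, dropping the disjointness of different pairs adds $O(N^{n/2-1})$ terms of size $O(N^{-n/2})$. Hence the moment equals $\sum\prod\E S_N(t)S_N(t')+o(1)$, with the sum over exactly the pairings in Wick's formula. Thus all joint moments converge to those of the Wick products.

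In particular, the variables $S_N(t)$ converge jointly in distribution to the $\zeta_t$, since Gaussian laws are determined by their moments. Let $W$ be the polynomial with $\wick{\zeta_{t_1}\cdots\zeta_{t_m}}=W(\zeta_{t_1},\dots,\zeta_{t_m})$. Then
\[
\E\big(S_N(t_1,\dots,t_m)-W(S_N(t_1),\dots,S_N(t_m))\big)^2
\]
is a fixed linear combination of joint moments. It therefore tends to its value for the Wick products, which is $0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

A set of $m$ disjoint cycles can be ordered in $m!$ ways. Hence $P_k$ is the finite sum of $\frac{(-1)^m}{m!}S_N(t_1,\dots,t_m)$ over all lists of cycle types of total size $k$. The same holds for $R_k$, with one path type added to each list. By Lemma~\ref{lem:wick} and multilinearity, the $P_k$ and $R_k$ converge jointly in distribution to the coefficients of $q^k$ in
\begin{align*}
\sum_{m\ge0}\frac{(-1)^m}{m!}\wick{X(q)^m}&=e^{-X(q)-v(q)/2},\\
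\sum_{m\ge0}\frac{(-1)^m}{m!}\wick{Y(q)X(q)^m}&=\big(Y(q)+W_3q^4\big)e^{-X(q)-v(q)/2}.
\end{align*}
These identities of power series in $q$ are the terms of order $0$ and $1$ in $u$ of $\sum_m\wick{\zeta^m}/m!=e^{\zeta-\E\zeta^2/2}$, taken with $\zeta=-X(q)+uY(q)$.

By Lemma~\ref{lem:hermite}, the sums in Lemma~\ref{lem:exp} truncated to $k\le k_0$ converge in distribution in $C(\D_r)^2$. The limit is $(1-q^2)^{-1/2}$ times the Taylor polynomials of degree $k_0$ of the two functions above. As $k_0\to\infty$, it converges almost surely to the pair in Theorem~\ref{thm:det}. Finally, the factors $(N)_k/N^k$ in Lemmas~\ref{lem:hermite} and~\ref{lem:second} cancel, so
\[
\E\max_{q\in\D_r}|q^ka_{N-k}(q)|\,(|P_k|+|R_k|)\le Cr^k(k+1)^{(\nu+1)/2}.
\]
This bound is summable in $k$ and independent of $N$. It gives $\sup_N\E\max_{\D_r}|f_N|<\infty$, and shows that the truncation error tends to zero in mean as $k_0\to\infty$, uniformly in $N$. The theorem follows (see \cite[Theorem 3.2]{Bil}). \qed

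\section{Joint distribution and high probability bounds}\label{sec:joint}

Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $H$. Since $M-H$ is positive semidefinite of rank one,
\begin{equation}\label{eq:interlace}
\mu_i\le\lambda_i\le\mu_{i-1},\qquad 2\le i\le N.
\end{equation}
The logarithmic derivative of \eqref{eq:f} gives
\begin{equation}\label{eq:trace}
\Tr(z-H)^{-1}=Nq+\frac{q^2}{q^2-1}\,\frac{f_N'(q)}{f_N(q)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:joint}}

We may assume $1/J<r<1$. By Theorem~\ref{thm:det}, $\min_{\D_r}|f_N|$ converges in distribution to a strictly positive variable. The function $f_N$ has no zero in $\D_r$ exactly when $\|H\|<r+1/r$. Hence
\begin{equation}\label{eq:norm}
\Prob(\|H\|<r+1/r)\to1,
\end{equation}
and we work on this event. By Cauchy's estimate on a slightly larger disc, $\max_{\D_r}|f_N'/f_N|$ is tight. Let
\[
m_N(q)=\bse^T(z-H)^{-1}\bse=\frac1N\Tr(z-H)^{-1}+\frac1{\sqrt N}\,\frac{\tilde f_N(q)}{f_N(q)}.
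\]
By \eqref{eq:trace} and Theorem~\ref{thm:det},
\begin{equation}\label{eq:m}
\big(f_N,\ \sqrt N(m_N(q)-q)\big)\Rightarrow\big(e^{L(q)},\ Y(q)+W_3q^4\big)\qquad\text{in }C(\D_r)^2.
\end{equation}

The rank-one formula $\det(z-M)=\det(z-H)(1-Jm_N(q))$ can be written as
\begin{equation}\label{eq:rankone}
(1+q^2-q\lambda_1)\Lambda_N(q)=1-Jm_N(q),\qquad \Lambda_N:=f_N^{(2)}/f_N.
\end{equation}
For each small $\delta>0$, \eqref{eq:m} shows that $1-Jm_N$ changes sign on $[1/J-\delta,1/J+\delta]$ with probability tending to one. Its zero gives an eigenvalue of $M$ larger than $\|H\|$, which must be $\lambda_1$ by \eqref{eq:interlace}. Thus $\lambda_1\to\hJ$ in probability.

Since $1+q^2-q\hJ=(1-Jq)(1-q/J)$, it follows from \eqref{eq:rankone} that $\Lambda_N(q)\to(1-q/J)^{-1}$ in probability, uniformly on $|q|=r$. By the maximum principle, the convergence is uniform on $\D_r$. Finally, \eqref{eq:rankone} at $q=1/J$ reads
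\[
\chi_N=\frac{J^2}{\Lambda_N(1/J)}\,\sqrt N\Big(m_N(1/J)-\frac1J\Big),
\]
and $J^2/\Lambda_N(1/J)\to\kappa$ in probability. The theorem now follows from \eqref{eq:m} and Slutsky's theorem. \qed

\subsection{Proof of Proposition \ref{prop:bounds}}

We use Talagrand's inequality \cite[Theorem 6.6]{Tal} in the following form. If $x_1,\dots,x_n$ are independent with values in $[-a,a]$, and $\Phi:\R^n\to\R$ is convex and $b$-Lipschitz, then
\[
\Prob\big(|\Phi(x)-\operatorname{median}\Phi(x)|\ge t\big)\le4e^{-t^2/(16a^2b^2)}.
\]

Let $0<\epsilon<\frac12$. Both $\sqrt N\|H\|$ and $\chi_N$ are convex and $\sqrt2$-Lipschitz functions of $(A_{ij})_{i\le j}$. By the moment bounds, replacing each $A_{ij}$ with $A_{ij}\mathbf 1\{|A_{ij}|\le N^{\epsilon/2}\}$ leaves $A$ unchanged with high probability. So each of the two variables is, with high probability, within $N^\epsilon$ of a deterministic number. These numbers are located by \eqref{eq:norm} and by the tightness of $\chi_N$. We conclude that, for every $\delta>0$,
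\begin{equation}\label{eq:whp}
\|H\|\le2+\delta\quad\text{and}\quad|\chi_N|\le CN^\epsilon\qquad\text{with high probability.}
\end{equation}
With \eqref{eq:interlace}, this gives the bound on $\max_{i\ge2}|\lambda_i|$.

Fix $1/J<r<r'<1$. By \eqref{eq:whp}, with high probability $f_N$ has no zero in $\D_{r'}$, so $\log f_N$ is analytic there with $\log f_N(0)=0$. By Theorem~\ref{thm:det} and Markov's inequality, $\max_{\D_{r'}}\log|f_N|\le N^\epsilon$ except with probability $Ce^{-N^\epsilon}$. The Borel--Carath\'eodory inequality then gives
\[
\max_{\D_r}|\log f_N|\le\frac{2r}{r'-r}\max_{\D_{r'}}\Re\log f_N\le CN^\epsilon.
\]
By Cauchy's estimates, the first two derivatives of $\log f_N$ at $1/J$ are $O(N^\epsilon)$. Evaluating \eqref{eq:trace} and its derivative at $q=1/J$, where $\dd z/\dd q=-\kappa$, we obtain
\[
\Tr(\hJ-H)^{-1}=\frac NJ+O(N^\epsilon),\qquad \Tr(\hJ-H)^{-2}=\frac N\kappa+O(N^\epsilon).
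\]
For $k=1,2$, the function $(\hJ-x)^{-k}$ is increasing and bounded for $x\le(2+\hJ)/2$. Hence, by \eqref{eq:interlace}, $\sum_{i\ge2}(\hJ-\lambda_i)^{-k}=\Tr(\hJ-H)^{-k}+O(1)$. As $\epsilon$ is arbitrary, the constants can be absorbed. \qed

\section{Matching}\label{sec:matching}

The function $Q$ has a simple real form. Take $s=s(x)$ and $\Delta=s-x$ in \eqref{eq:Iprob}, and substitute $\xi_1=\sqrt\Delta\,y$. This gives
\[
\sqrt\Delta\;\bI\Big(\frac{\Delta^2}\kappa\Big)=\sqrt{2\kappa}\int_\R\exp\Big(-\frac{\Delta y^2}2-\frac\kappa4\Big(y^2-\frac1\Delta\Big)^2\Big)\dd y.
\]
Insert this into \eqref{eq:Q} and use $1/\Delta=B+s/\kappa$. All terms involving $s$ cancel, leaving
\begin{equation}\label{eq:quartic}
Q(x)=\log\Big(\sqrt{2\kappa}\int_\R\exp\Big(\frac{xy^2}2-\frac\kappa4(y^2-B)^2\Big)\dd y\Big).
\end{equation}
A quartic integral of the same kind appears for Ising spins in \cite{DK}.

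For fixed $x$, substitute $y^2=B+u$ when $B>0$ and $y=u/\sqrt{|B|}$ when $B<0$. Then \eqref{eq:quartic} gives
\[
Q(x)=\begin{cases}
\dfrac{Bx}2+\dfrac{x^2}{4\kappa}+\dfrac12\log\dfrac{8\pi}B+o(1),& B\to+\infty,\\[3mm]
-\dfrac{\kappa B^2}4+\dfrac12\log\dfrac{4\pi}{|B|}+o(1),& B\to-\infty.
\end{cases}
\]
So $B\gt/2$ dominates the fluctuations on the ferromagnetic side, and only $\go$ remains random on the paramagnetic side. This agrees with the formal matching in \cite[Section 6]{BLW}.

\end{document}
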